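\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\level}[1]{\mathcal L_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newtheorem*{MainThm}{Theorem \ref{thm:Main}}
\newtheorem*{DerivedThm}{Theorem \ref{thm:Derived}}
\newtheorem*{WeakCor}{Corollary \ref{cor:Weak}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Quasi-$2$-transitive actions of branch groups]{A short proof that quasi-$2$-transitive actions of branch groups are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur proved that if a branch group acts on a set $X$ with finitely many orbits on $X^2$, then $X$ is finite. We give a short proof from the definitions, based on the pigeonhole principle and a single commutator. The same argument shows that a weakly branch group has no faithful action with finitely many orbits on pairs.
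\end{abstract}

\maketitle

\section{Introduction}

One measure of how transitively a group $G$ acts on a set $X$ is the number of its orbits on $X^2$. When this number is finite, the action is called \emph{quasi-$2$-transitive}. This weakening of $2$-transitivity is one of the conditions in de Cornulier's criterion for a permutational wreath product to be finitely presented \cite{Cornulier06}, which led him to ask which groups have such an action on an infinite set. For branch groups (see Definition \ref{defn:Branch}), the answer was found by Francoeur \cite{Francoeur21,Francoeur25}. An earlier argument of Le Boudec, recorded in \cite{Francoeur21}, had excluded faithful $2$-transitive actions.

The purpose of this note is to give a simpler proof of Francoeur's theorem.

\begin{thmx}[Francoeur]\label{thm:Main}
If a branch group acts quasi-$2$-transitively on a set $X$, then $X$ is finite.
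\end{thmx}

Here the group need not be finitely generated, and the action need not be faithful or transitive.

The proof in \cite{Francoeur21} adapts methods from the study of maximal subgroups \cite{Francoeur20}. It shows that a point stabiliser is quasi-prodense, and then, using the structure of subnormal subgroups of weakly branch groups, that a quasi-prodense subgroup of infinite index has sections of infinite index at arbitrarily many vertices of a level. (Our comparisons and numbering refer to the preprint \cite{Francoeur21}; we have not seen the full text of the journal version \cite{Francoeur25}.) We use neither sections nor quasi-prodense subgroups, nor any theorem on normal subgroups of branch groups. Instead, we prove the following directly.

\begin{thmx}\label{thm:Derived}
Let $G$ be a spherically transitive group of automorphisms of a rooted tree, and let $H\leq G$ have finitely many double cosets. Then $H$ contains the derived subgroup of $\rist_G(n)$ for all sufficiently large $n$.
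\end{thmx}

The idea is that two elements of the same double coset differ, up to conjugating one of them, by an element of $H$. By the pigeonhole principle, this yields elements of $H\cap\rist_G(n)$ with small support and with some prescribed coordinates. Two of these can be chosen so that their supports share at most one vertex, and we take their commutator.

Theorem \ref{thm:Main} follows from Theorem \ref{thm:Derived} in a few lines. So does the next statement, which does not appear in \cite{Francoeur21}.

\begin{corx}\label{cor:Weak}
No quasi-$2$-transitive action of a weakly branch group is faithful.
\end{corx}

Several ingredients come from earlier work. Lemma \ref{lemma:Translates} combines an observation of de Cornulier \cite[Lemma 3.2]{Cornulier06} with the counting argument behind the finite form of Neumann's separation lemma \cite{BBMN76}. That $H$ has large orbits on deep levels is also used by Francoeur \cite[Proposition 3.5]{Francoeur21}, and the partial products in Lemma \ref{lemma:Pigeonhole} are modelled on those he uses to exhibit many double cosets \cite[Lemma 4.3]{Francoeur21}. Our departure is to use a coincidence among these double cosets to construct elements of $H$. Isolating a coordinate with a commutator is a classical device, found for instance in \cite[Lemma 3.3]{Francoeur21}. Conclusions like that of Theorem \ref{thm:Derived} were obtained for normal subgroups by Grigorchuk \cite{Grigorchuk00} and for confined subgroups by Le Boudec and Matte Bon \cite{LeBoudecMatteBon23}. The proofs below do not depend on any of these results.

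Section \ref{sec:Preliminaries} fixes the notation. Theorem \ref{thm:Derived} is proved in Section \ref{sec:BiIndex}, and Theorem \ref{thm:Main} and Corollary \ref{cor:Weak} are deduced in Section \ref{sec:Proof}.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Orbits on pairs and double cosets}\label{subsec:Pairs}

The \emph{bi-index} of a subgroup $H\leq G$ is the number of double cosets $HgH$ with $g\in G$.

Suppose that $G$ acts quasi-$2$-transitively on $X$. Considering pairs $(x,x)$, we see that $G$ has finitely many orbits on $X$. Fix $x\in X$, with stabiliser $H$. Two points $y,z$ lie in the same $H$-orbit exactly when $(x,y)$ and $(x,z)$ lie in the same $G$-orbit, so $H$ also has finitely many orbits on $X$. Those contained in $Gx$ correspond to the double cosets of $H$. Hence $H$ has finite bi-index.

\subsection{Branch groups}

Throughout, $T$ is a spherically homogeneous rooted tree in which every vertex has finitely many children, and at least two. Its $n$th level $\level{n}$ is therefore a finite set with at least $2^n$ elements.

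Let $G\leq\Aut(T)$. The pointwise stabiliser $\St_G(n)$ of $\level{n}$ is a normal subgroup of finite index. The \emph{rigid stabiliser} $\rist_G(v)$ of a vertex $v$ consists of the elements of $G$ that fix every vertex outside the subtree rooted at $v$. Rigid stabilisers of distinct vertices of $\level{n}$ act on disjoint subtrees, so they generate their direct product
\[\rist_G(n)=\prod_{w\in\level{n}}\rist_G(w).\]
Since $f\rist_G(w)f^{-1}=\rist_G(fw)$ for $f\in G$, this product is normal in $G$.

\begin{defn}\label{defn:Branch}
The group $G\leq \Aut(T)$ is \emph{spherically transitive} if it is transitive on each level. A spherically transitive group is \emph{branch} if every $\rist_G(n)$ has finite index in $G$, and \emph{weakly branch} if every $\rist_G(n)$ is non-trivial.
\end{defn}

Once a level $n$ is fixed, we write $g_w\in\rist_G(w)$ for the coordinate of $g\in\rist_G(n)$ at $w\in\level{n}$, and we put
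\[\supp(g)=\{w\in\level{n}\mid g_w\neq1\}.\]
Two elements of $\rist_G(n)$ \emph{agree on} $A\subseteq\level{n}$ if they have the same coordinate at each vertex of $A$. For $f\in G$ we have $(fgf^{-1})_{fw}=fg_wf^{-1}$. Thus conjugation by $f$ preserves the size of supports, and turns agreement on $A$ into agreement on $fA$.

We write $[a,b]=aba^{-1}b^{-1}$, and $R'$ for the derived subgroup of a group $R$.

\section{Subgroups of finite bi-index}\label{sec:BiIndex}

In this section, $G\leq\Aut(T)$ is spherically transitive and $H\leq G$ has finite bi-index $r$. We first check that $H$ can move small subsets of a deep level away from each other.

\begin{lemma}\label{lemma:Translates}
If $n$ is large enough, then for every $A\subseteq\level{n}$ with $|A|\leq2r$ there are $h_1,\dots,h_r\in H$ such that $h_1A,\dots,h_rA$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The subgroups $H\St_G(n)$ have finite index in $G$. Being unions of double cosets of $H$, they are finite in number, so their indices are at most some $k$ independent of $n$. Take any $n$ with $|\level{n}|\geq4kr^3$, and let $Q$ be the finite permutation group that $G$ induces on $\level{n}$. The image of $H$ in $Q$ has at least $|Q|/k$ elements.

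We choose the $h_i$ one at a time. Let $B$ be the union of the translates already chosen, so that $|B|<2r^2$. As $Q$ is transitive, exactly $|Q|/|\level{n}|$ of its elements send one given vertex to another. The number of $g\in Q$ for which $gA$ meets $B$ is therefore at most
\[\frac{|A|\,|B|\,|Q|}{|\level{n}|}<\frac{|Q|}{k}.\]
Hence $hA\cap B=\emptyset$ for some $h\in H$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:Pigeonhole}
Let $n$ be as in Lemma \ref{lemma:Translates}, let $v\in A\subseteq\level{n}$ with $|A|\leq2r$, and let $a\in\rist_G(v)$. Then some $c\in H\cap\rist_G(n)$ agrees with $a$ on $A$ and satisfies $|\supp(c)|<2r$.
\end{lemma}

\begin{proof}
Take $h_1,\dots,h_r\in H$ with $h_1A,\dots,h_rA$ pairwise disjoint, and set
\[a_l=h_lah_l^{-1}\in\rist_G(h_lv),\qquad p_0=1,\qquad p_j=a_1a_2\cdots a_j\]
for $1\leq l,j\leq r$. Then $|\supp(p_j)|\leq j$, and $p_j$ agrees with $a_l$ on $h_lA$ whenever $l\leq j$.

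Two of the $r+1$ elements $p_0,\dots,p_r$ lie in the same double coset, say $p_j=hp_ih'$ with $i<j$ and $h,h'\in H$. Putting $q=hp_ih^{-1}\in\rist_G(n)$, we get
\[q^{-1}p_j=hh'\in H\cap\rist_G(n).\]
Since $|\supp(q)|\leq i<j$, the support of $q$ misses one of the $j$ disjoint sets $h_1A,\dots,h_jA$, say $h_lA$. Then $q^{-1}p_j$ agrees with $a_l$ on $h_lA$, and its support has at most $i+j<2r$ elements. So we may take $c=h_l^{-1}(q^{-1}p_j)h_l$.
\end{proof}

It remains to apply this lemma twice.

\begin{DerivedThm}
For all sufficiently large $n$, we have $\rist_G(n)'\leq H$.
\end{DerivedThm}

\begin{proof}
Let $n$ be as in Lemma \ref{lemma:Translates}, let $v\in\level{n}$, and let $a,b\in\rist_G(v)$. Lemma \ref{lemma:Pigeonhole}, applied to $a$ and the set $\{v\}$, gives $c\in H\cap\rist_G(n)$ with $c_v=a$ and $|\supp(c)|<2r$. Applied to $b$ and the set $A=\supp(c)\cup\{v\}$, it gives $d\in H\cap\rist_G(n)$ agreeing with $b$ on $A$.

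Now $d_v=b$. For $w\in A\setminus\{v\}$ we have $d_w=1$, and for $w\notin A$ we have $c_w=1$. Computing coordinatewise, we find
\[[a,b]=[c,d]\in H.\]
Thus $H$ contains $\prod_{v\in\level{n}}\rist_G(v)'=\rist_G(n)'$.
\end{proof}

\section{Actions of branch and weakly branch groups}\label{sec:Proof}

Only now do we use the hypothesis that rigid stabilisers are large.

\begin{MainThm}
If a branch group $G$ acts quasi-$2$-transitively on a set $X$, then $X$ is finite.
\end{MainThm}

\begin{proof}
Let $x\in X$ and let $H$ be its stabiliser. By Section \ref{subsec:Pairs} and Theorem \ref{thm:Derived}, there is $n$ such that $R=\rist_G(n)$ satisfies $R'\leq H$. The subgroup $K=H\cap R$ contains $R'$, so it is normal in $R$. As it fixes $x$, it fixes every point of $Rx$.

Since $R$ has finite index in $G$, the subgroup $K$ has finite index in $H$. Every point of $Rx$ therefore has a finite $H$-orbit. But $H$ has only finitely many orbits on $X$, so $Rx$ is finite. Using again that $R$ has finite index, we see that $Gx$ is finite. This holds for each of the finitely many $G$-orbits on $X$, so $X$ is finite.
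\end{proof}

\begin{WeakCor}
If a weakly branch group $G$ acts quasi-$2$-transitively on a set $X$, then the action is not faithful.
\end{WeakCor}

\begin{proof}
Choose a point in each of the finitely many $G$-orbits. By Section \ref{subsec:Pairs} and Theorem \ref{thm:Derived}, the subgroup $\rist_G(n)'$ fixes all these points if $n$ is large. Being normal in $G$, it then acts trivially on $X$.

Finally, we recall why $\rist_G(n)'\neq1$. By spherical transitivity, every vertex has a non-trivial rigid stabiliser. Choose $v\in\level{n}$, an element $1\neq a\in\rist_G(v)$, a vertex $w$ moved by $a$, and an element $1\neq b\in\rist_G(w)\leq\rist_G(v)$. Then $aba^{-1}$ lies in $\rist_G(aw)$, which meets $\rist_G(w)$ trivially. Hence $[a,b]\neq1$.
\end{proof}

\end{document}
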